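\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\h}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\rk}{{r\!k}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\arm}{\mathsf a}
\newcommand{\leg}{\mathsf l}
\newcommand{\nn}{\mathsf n}
\newcommand{\df}{\operatorname{def}}
\newcommand{\hPhi}{\widehat\Phi}
\newcommand{\hnab}{\widehat\nabla}
\newcommand{\sq}{\hfill$\square$\smallskip}

\begin{document}

\title[Riemann Hypothesis for plane curve singularities]
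{Riemann Hypothesis for plane curve singularities of large multiplicity and DAHA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherednik conjectured that the DAHA superpolynomial of any algebraic knot, taken at $a=0$ and upon $q\mapsto qt$, has all its $t$-zeros on the circle $|t|=q^{-1/2}$ whenever $0<q\le 1/2$. We prove this for all unibranch plane curve singularities of sufficiently large multiplicity. There $1/2$ can be replaced by any number smaller than $1$, and higher powers of $a$ are allowed. We also prove it for all algebraic knots when $q$ is below an absolute constant, obtain zero-free discs in any ranks, and show that $1/2$ cannot be improved in multiplicity $4$. The key is an approximate functional equation whose main term is a universal product.
\end{abstract}

\maketitle
\centerline{\tiny {\bf MSC} (2010): 14H20, 14H50, 20C08, 30C15, 33D52, 57M25.}
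{\small\tableofcontents}

\setcounter{section}{-1}
\section{\sc Introduction}

We locate the zeros of the DAHA superpolynomials of algebraic knots, uniformly in the knot. The main result is the {\em quantitative Riemann Hypothesis\,} from \cite{ChRH} for all unibranch plane curve singularities of sufficiently large multiplicity, with no restrictions on the number or the size of the Newton pairs. The method also covers rows and columns, the colors attached to the Jacobian factors in any ranks from \cite{ChP2}.

\subsection{\bf Superpolynomials as zeta functions}
Consider a unibranch plane curve singularity of multiplicity $m\ge2$ and arithmetic genus $\delta$. Let $\h(q,t,a)=\sum_{i=0}^{m-1}\h^i(q,t)a^i$ be the uncolored DAHA superpolynomial of its knot \cite{CJ,ChD}. Cherednik and Philipp \cite{ChP1,ChP2} conjectured that $\h$ and its colored versions count flags of standard modules over the ring of the singularity. Oblomkov \cite{Ob} recently computed such counts in all ranks; his answer is formula (\ref{super}) below.

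Put $H^i(q,t)=\h^i(qt,t)$. The polynomial $H^0$ has $t$-degree $2\delta$ and satisfies Weil's functional equation for $t\mapsto 1/(qt)$. It is viewed in \cite{ChRH} as the numerator of the zeta function of the singularity. For real $q>0$, we say that $H^i$ {\em satisfies RH\,} if all its nonzero $t$-roots lie on the circle $|t|=q^{-1/2}$.

For large $q$ this generally fails. Cherednik found that it appears for small $q$, and stated two conjectures in \cite{ChRH}. The {\em qualitative\,} one is RH for a fixed knot as $q\to0$. He observed that it follows from the geometric interpretation of $\h$, so it can be regarded as known after \cite{Ob}. The {\em quantitative\,} one is that
\[
H^0\ \hbox{ satisfies RH for every algebraic knot and every }\ 0<q\le 1/2 .
\]
Its support has been numerical. To our knowledge, no range of $q$ valid for all algebraic knots was known.

\subsection{\bf Main results}
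Main Theorem \ref{MAIN} gives the following.

(a) For any $q_1<1$, RH holds for $H^0$ on $0<q\le q_1$ as soon as $m\ge M(q_1)$. So the quantitative conjecture is true outside finitely many multiplicities, and the range of RH tends to the whole interval $(0,1)$. The same holds for $H^i$ if $i/(m-1)$ stays away from $1$.

(b) There is an absolute constant $q_0>0$ such that $H^0$ satisfies RH on $0<q\le q_0$ for {\em every\,} algebraic knot. For all $H^i$ simultaneously, there is a range that depends only on $m$.

(c) For such $q$, superpolynomials colored by rows of length at least $2$ have no zeros in the disc $|t|\le q^{-1/2}$ at $a=0$. For columns, all zeros are inside this disc.

The reason behind (a) is an {\em approximate functional equation}. On the critical circle,
\begin{gather*}
(1-qt^2)\,H^0(q,t)=F(t)-(qt^2)^{\delta+1}F\bigl(1/(qt)\bigr),\\
F(t)=\prod_{j=2}^{m-1}\frac1{1-q^jt^{j+1}}+O(q_1^{m/10}).
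\end{gather*}
The main term and the error bound depend on the singularity only through $m$.

In Section \ref{SEC:EX} we show that $1/2$ is sharp for the rings $\C[[z^4,z^6+z^v]]$, as predicted in \cite{ChRH}, and that the bound $1$ in (a) is sharp too. We do not prove the conjecture with the constant $1/2$ for all knots: the multiplicities $4\le m<M(1/2)$ remain. Our constants are effective, but very far from optimal, and we have not computed them.

\subsection{\bf Connections and the method}
The superpolynomial is obtained from a symmetric function of degree $m$, built by one operator of the elliptic Hall algebra for each Newton pair \cite{SV1,SV2,GoN}. We expand this function in modified Macdonald polynomials. At $t=1$ the coefficients are essentially the Shalika germs of Kivinen and Tsai \cite{KT}.

On the critical circle, the one-row and one-column diagrams give the two terms of the functional equation. All other diagrams are damped by the operator $\nabla$ that corresponds to the first blow-up. The problem is to bound their coefficients before this damping, uniformly in the singularity. We use two formulas for the same operators, both going back to Negu\c t \cite{Ne1,Ne2}. The raising operator formula, in the form of \cite{BHMPS}, gives a rough bound for all coefficients. The tableau formula, combined with a triangularity that comes from DAHA, gives a subexponential bound near a row or a column.

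The passage from a zero-free function to zeros on a circle is the classical Hermite--Biehler argument. A splitting of $q,t$-Catalan numbers into two conjugate halves was used for other purposes in \cite{GHSR}.

\section{\sc DAHA superpolynomials}

This section collects the known formulas we need and derives two consequences. The DAHA parameters are $q=1/x$ and $t=y$.

\subsection{\bf Macdonald polynomials}
\subsubsection{\sf Notation}
Let $\Lambda=\bigoplus\Lambda_N$ be the ring of symmetric functions over $\Q(x,y)$, with the Hall product $\langle\cdot,\cdot\rangle$. A bar denotes the exchange $x\leftrightarrow y$.

The box of a diagram in column $j+1$ and row $k+1$ is identified with the monomial $\chi=x^jy^k$. The {\em level\,} of any monomial $x^jy^k$ is $j+k$. The arm and the leg of a box are $\arm,\leg$. We put $n(\beta)=\sum(j-1)\beta_j$ for any sequence $\beta$, and $T_\la=\prod_{\chi\in\la}\chi=x^{n(\la')}y^{n(\la)}$.

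Let $H_\la=\widetilde H_\la/T_\la$, where $\widetilde H_\la$ is the modified Macdonald polynomial with parameters $x,y$. Then $\overline{H_\la}=H_{\la'}$, and $\nabla H_\la=T_\la H_\la$. We write $f=\sum c_\la(f)H_\la$. For $f\in\Lambda_N$, set
\[
\epsilon_a(f)=\sum_{i=0}^{N-1}a^i\langle f,s_{(i+1,1^{N-1-i})}\rangle,
\qquad \iota(f)=f\bigl[X/(1-y^{-1})\bigr].
\]

\subsubsection{\sf Standard facts}
See \cite{Mac,GH,GHT,Hai}. For $\la\vdash N$,
\begin{gather}
H_\la=\sum_\nu\widetilde K_{\nu\la}(x^{-1},y^{-1})\,s_{\nu'},\qquad
\epsilon_a(H_\la)=\prod_{1\ne\chi\in\la}(1+a/\chi),\label{schur}\\
H_\la=\prod_{\la}(x^{-\arm}-y^{-\leg-1})\cdot\iota(P_\la).\label{HP}
\end{gather}
Here $P_\la=P_\la(q,t)$ is the usual Macdonald polynomial. The polynomials $\widetilde K_{\nu\la}$ have nonnegative coefficients, with sum at most $N!$. Also, $\widetilde K_{\nu,(N)}(x,y)$ is a polynomial in $x$ divisible by $x^{n(\nu)}$.

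The $H_\la$ are orthogonal for the form with the orthogonal basis $p_\mu$ and
$\langle p_\mu,p_\mu\rangle_*=(-1)^{|\mu|-\ell(\mu)}z_\mu\prod(1-x^{\mu_j})(1-y^{\mu_j})$. One has
\begin{equation}\label{star}
c_\la(f)=\langle f,H_\la\rangle_*\,T_\la^2/w_\la,\qquad
w_\la=\prod_\la(x^{\arm}-y^{\leg+1})(y^{\leg}-x^{\arm+1}).
\end{equation}
The Pieri rule is $e_1H_\mu=\sum_\chi\pi(\mu,\chi)H_{\mu+\chi}$, where
\begin{equation}\label{pieri}
\pi(\mu,\chi)=\prod_{\xi}(1-xy\,\xi/\chi)\Big/\prod_{\chi'\ne\chi}(1-\chi'/\chi).
\end{equation}
Here $\xi$ runs over the removable boxes of $\mu$, and $\chi,\chi'$ are addable boxes.

\subsection{\bf Cabling operators}
\subsubsection{\sf Main construction}
For coprime $r\ge1$, $s\ge0$, let $\Phi_{r,s}:\Lambda_n\to\Lambda_N$, $N=rn$, be the linear map
\[
f\mapsto f[-(1-x)(1-y)X^{s,r}]\cdot1
\]
in the notation of \cite{BHMPS}. The following theorem contains all that we use about it. Parts $(i,ii)$ are from \cite{Ne1} and Section 3 of \cite{BHMPS}. Part $(iii)$ is the formula from \cite{Ne2,GoN}, applied successively to the factors of $e_\alpha$. For $(iv)$, see \cite{SV1,SV2,GoN,ChD}.

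\begin{theorem}\label{KNOWN}
Let $\alpha$ be a composition of $n$ with $p$ parts, $e_\alpha=\prod e_{\alpha_j}$, and let $A$ be the set of the $p-1$ proper partial sums of $\alpha$.

(i) One has $\Phi_{1,0}=\mathrm{id}$ and $\Phi_{r,s+r}=\nabla\Phi_{r,s}$.

(ii) Let $s\ge1$, $L=sn$, and $b_j=\lceil jr/s\rceil-\lceil(j-1)r/s\rceil$ for $1\le j\le L$. Then
\[
\Phi_{r,s}(e_\alpha)=\prod_{\substack{1\le j<L\\ j\notin sA}}\frac1{1-xyR_{j,j+1}}
\prod_{j<k}\frac{(1-R_{jk})(1-xyR_{jk})}{(1-xR_{jk})(1-yR_{jk})}\ e_b .
\]
The raising operator $R_{jk}$ adds $1$ to the $j$th index and subtracts $1$ from the $k$th. After expanding, $e_\beta=0$ if some $\beta_j<0$.

(iii) Let $d_j=\lceil js/r\rceil-\lceil(j-1)s/r\rceil$ for $1\le j\le N$. Then
\[
c_\la\bigl(\Phi_{r,s}(e_\alpha)\bigr)=\sum\ \prod_{j=1}^N\chi_j^{d_j}\,\pi(\mu^{j-1},\chi_j)
\prod_{\substack{1\le j<N\\ j\notin rA}}\frac1{1-xy\chi_j/\chi_{j+1}} .
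\]
The sum is over the standard tableaux $\varnothing=\mu^0\subset\dots\subset\mu^N=\la$, where $\mu^j=\mu^{j-1}+\chi_j$.

(iv) Let $\widehat\gamma$ be an element of the projective $PSL_2(\Z)$ over a matrix with the first column $(r,s)$. In the polynomial representation of DAHA with at least $N$ variables, the map $f\mapsto\widehat\gamma(f)(1)$ on symmetric polynomials of degree $n$ is a nonzero multiple of $\iota^{-1}\Phi_{r,s}\,\iota$. Accordingly, the superpolynomial for the Newton pairs $(r_1,s_1),\dots,(r_g,s_g)$ and the row with $\rk$ boxes is, up to a monomial in $q,t$,
\begin{equation}\label{super}
\h(\rk\,\omega_1;q,t,a)=\frac{\epsilon_a(V)}{\epsilon_a(H_{(\rk)})},\qquad
V=\Phi_{r_1,s_1}\cdots\Phi_{r_g,s_g}(H_{(\rk)}).
\end{equation}
For the column $\omega_{\rk}$, one replaces $H_{(\rk)}$ by $H_{(1^{\rk})}$. \sq
\end{theorem}

For instance, $\Phi_{2,1}(e_1)=e_2$ and $\nabla e_2=s_2+(x+y)s_{11}$, which gives $1+qt+aq$ for the trefoil. By Theorem 1.3 of \cite{Ob}, the right-hand side of (\ref{super}) is also, up to a monomial, the motivic count of standard modules of rank $\rk$ and their flags. So all our results apply to these motivic polynomials. By $(ii)$, the operators $\Phi_{r,s}$ commute with the bar.

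\subsubsection{\sf Two functionals}
Put $\vp=\epsilon_{-y}$ and $\bar\vp=\epsilon_{-x}$. By (\ref{schur}), $\vp$ kills $H_\la$ unless $\la$ is a row. Thus
\begin{equation}\label{row}
\vp(f)=\Pi_N\,c_{(N)}(f)\ \hbox{ for } f\in\Lambda_N,\qquad \Pi_N=\prod_{j=1}^{N-1}(1-y/x^j).
\end{equation}
Similarly, $\bar\vp(f)=\overline\Pi_N\,c_{(1^N)}(f)$. The Kostka numbers of hooks give $\vp(e_\alpha)=(1-y)^{p-1}$. In the notation of the theorem, let
\[
\sigma=\sum(j-1)d_j=\sum(j-1)b_j=\bigl(rsn^2-(r+s-1)n\bigr)/2 .
\]
The one-row tableau in $(iii)$ contributes $x^\sigma(1-y)^{p-1}/\Pi_N$. Hence
\begin{equation}\label{phi}
\vp(\Phi_{r,s}f)=x^\sigma\vp(f),\qquad \bar\vp(\Phi_{r,s}f)=y^\sigma\bar\vp(f).
\end{equation}
We normalize the operators by $\hPhi_{r,s}=x^{-\sigma}\Phi_{r,s}$. In particular, $\hnab=\hPhi_{1,1}$ multiplies $H_\la$ by $T_\la/T_{(N)}$.

\subsubsection{\sf Triangularity}
For $\la\vdash N$, let $k(\la)=N-\la_1$ be the number of boxes outside the first row.

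\begin{lemma}\label{TRI}
If $c_\la(\Phi_{r,s}H_\mu)\ne0$, then $k(\la)\ge r\,k(\mu)$.
\end{lemma}
{\it Proof.} We work in DAHA with at least $N$ variables; see \cite{C101}, or Section 1.1 of \cite{ChP2}. Put $X_\omega=X_1\cdots X_j$ and $Y_\omega=Y_1\cdots Y_j$. Up to powers of $q$, the generator $\tau_+$ acts by $(X_\omega,Y_\omega)\mapsto(X_\omega,X_\omega Y_\omega)$, and $\tau_-$ by $(X_\omega,Y_\omega)\mapsto(Y_\omega X_\omega,Y_\omega)$. Take $\widehat\gamma$ to be a product of $\tau_\pm$. Then $\widehat\gamma(X_\omega)$ is proportional to a word with $r$ letters $X_\omega$ and $s$ letters $Y_\omega$.

Let $\mathbf P$ be the $t$-symmetrizer. It is fixed by $\widehat\gamma$, and $e_j(X)\mathbf P$ is a nonzero multiple of $\mathbf PX_\omega\mathbf P$. Both $\mathbf P$ and $Y_\omega$ preserve the space of polynomials of degree at most $D$ in each variable. So $\widehat\gamma(e_j)$, acting on symmetric polynomials, raises this degree by at most $r$.

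Now $P_\mu$ is a combination of products of at most $\mu_1$ functions $e_j$. Thus $\widehat\gamma(P_\mu)(1)$ has degree at most $r\mu_1$ in each variable, and it involves only $P_\la$ with $\la_1\le r\mu_1$. It remains to use (\ref{HP}) and Theorem \ref{KNOWN}, $(iv)$. \sq

\section{\sc Main theorem}

\subsection{\bf The statement}
The superpolynomials are topological invariants \cite{ChD}. So we can assume that all $r_j\ge2$ and that $s_1>r_1$. Then $r_1\cdots r_g$ is the multiplicity. From now on,
\[
m=\rk\cdot r_1\cdots r_g
\]
is the degree of $V$ in (\ref{super}). For $\rk=1$, the sum of the numbers $\sigma$ of all the operators in (\ref{super}) is the arithmetic genus $\delta$. We put $\delta_i=\delta-i(i+1)/2$.

\begin{maintheorem}\label{MAIN}
There is an absolute constant $C_0$, and for every $0<\ep<1$ there is a number $M(\ep)$, with the following properties. Let $0\le i\le m-1$, and assume one of the conditions

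(A) $m\ge M(\ep)$, \ $i\le(1-\ep)(m-1)$ \ and \ $0<q\le1-\ep$;

(B) $0<q\le e^{-C_0m^2}$.

(i) If $\rk=1$, then $H^i(q,t)$ has exactly $2\delta_i$ nonzero $t$-roots. They are simple and lie on the circle $|t|=q^{-1/2}$.

(ii) If $\rk\ge2$ and $i=0$, then all nonzero $t$-roots of $\h(\rk\,\omega_1;qt,t,0)$ satisfy $|t|>q^{-1/2}$. Those of $\h(\omega_{\rk};qt,t,0)$ satisfy $|t|<q^{-1/2}$.

In particular, for $i=0$ both claims hold for all algebraic knots and all ranks when $0<q\le q_0=\min\{1/2,\,e^{-C_0M(1/2)^2}\}$.
\end{maintheorem}

\subsection{\bf One-sided functions}
Upon $q\mapsto qt$, we have $x=1/(qt)$ and $y=t$. Set $\rho=q^{1/2}$ and $u=\rho t$, so that
\[
x=\frac1{\rho u},\qquad y=\frac u\rho,\qquad \frac y{x^j}=\rho^{j-1}u^{j+1}.
\]
The critical circle is $|u|=1$, and the bar is $u\mapsto1/u$. We allow $\rho$ to be complex. Fix $0<\theta<1$ and put
\[
\eta=\frac{\min\{1,\log(1/\theta)\}}{2m^2},\qquad
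\Omega=\bigl\{|\rho|\le\theta,\ e^{-\eta}\le|u|\le e^{\eta}\bigr\}.
\]
Let $\cO$ be the ring of functions holomorphic near $\Omega$. For $2\le j<m$, the functions $1-y/x^j$ and $1-x/y^j$ are invertible in $\cO$.

\subsubsection{\sf A lattice}
Define
\[
\LL_N=\bigoplus_{\nu\vdash N}\rho^{n(\nu)}\cO\,e_\nu=\bigoplus_{\nu\vdash N}\rho^{n(\nu)}\cO\,s_{\nu'}.
\]
The two sums agree because $e_\nu-s_{\nu'}$ involves only $s_{\mu'}$ with $n(\mu)<n(\nu)$. By (\ref{schur}), $H_{(N)}$ and $H_{(1^N)}$ belong to $\LL_N$.

In Theorem \ref{KNOWN}, $(ii)$, substitute $R_{jk}=\rho^{D}Z$, where $D=k-j$ and $Z=z_j\cdots z_{k-1}$. The product there becomes a power series $\cK$ in $z_1,\dots,z_{L-1}$. The pair $j<k$ contributes
\begin{equation}\label{pair}
\frac{(1-\rho^DZ)(1-\rho^{D-2}Z)}{(1-\rho^{D-1}u^{-1}Z)(1-\rho^{D-1}uZ)},
\end{equation}
where for $D=1$ the factor $1-z_j/\rho$ is omitted unless $j\in sA$. So $\rho^{p-1}\cK$ has its coefficients in $\Z[\rho,u^{\pm1}]$. For $\beta\in\Z_{\ge0}^L$ with sum $N$, put $\nn_j=\sum_{k>j}(b_k-\beta_k)$. Then $\sum\nn_j=\sigma-n(\beta)$, and
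\begin{equation}\label{coef}
\hPhi_{r,s}(e_\alpha)=u^\sigma\sum_\beta\rho^{n(\beta)}\bigl([z^{\nn}]\cK\bigr)\,e_\beta ,
\end{equation}
where $[z^{\nn}]$ extracts the coefficient of $\prod z_j^{\nn_j}$.

\begin{lemma}\label{LAT}
For $r,s\ge1$, the operator $\hPhi_{r,s}$ maps $\LL_n$ to $\LL_N$. It also preserves symmetric functions with coefficients in $\Z[x^{-1},y]$.
\end{lemma}
{\it Proof.} A partition $\nu$ with $p$ parts has $n(\nu)\ge p-1$, and sorting $\beta$ into a partition does not increase $n(\beta)$. So the first claim follows from (\ref{coef}). For the second, each $R_{jk}$ comes with at most one factor $x$, and a nonzero term contains at most $\sigma$ raising operators. \sq

\subsubsection{\sf The splitting}
Call $\Phi_{r,s}$ {\em short\,} if $0<s<r$. By Theorem \ref{KNOWN}, $(i)$, we have $\Phi_{r_j,s_j}=\nabla^{h_j}\Phi_j$ with short $\Phi_j$ and $h_j\ge0$. Moreover, $h_1\ge1$.

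Call $f$ {\em one-sided\,} if $\bar\vp(f)=0$, i.e.\ if its one-column coefficient vanishes. By (\ref{phi}), all our operators preserve this property.

For $\rk\ge2$, let $W_0=\hPhi_g(H_{(\rk)})$. For $\rk=1$, let $U=\Phi_g(e_1)\in\Lambda_N$, where $N=r_g$. Its one-row component is $U_+=x^\sigma H_{(N)}/\Pi_N$, and its one-column component is $\overline{U_+}$. Put
\[
W_0=\tfrac12(1-u^2)\,x^{-\sigma}\bigl(U+U_+-\overline{U_+}\,\bigr).
\]
Since $1-u^2=1-y/x$ and $\overline U=U$, we have $(x-y)U=x^{\sigma+1}W_0-y^{\sigma+1}\overline{W_0}$. The factor $1-u^2$ cancels the only non-invertible factors of $\Pi_N$ and $\overline\Pi_N$.

In both cases $W_0$ is one-sided and lies in the lattice, and $\vp(W_0)=\Pi_{k_0}$ for $k_0=\max\{\rk,2\}$. The same is then true for $W$ and $W'$ defined by
\begin{equation}\label{W}
W=\hnab W'=\hnab^{h_1}\hPhi_1\cdots\hnab^{h_{g-1}}\hPhi_{g-1}\hnab^{h_g}\,W_0 .
\end{equation}
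Set
\begin{align*}
F_i&=x^{i(i+1)/2}\langle W,s_{(i+1,1^{m-1-i})}\rangle\ \in\ \cO,\\
G_i&=\prod_{j=1}^{i}\frac{1-x^{-(m-j)}}{1-x^{-j}}\ \prod_{j=k_0}^{m-1}\frac1{1-y/x^j}.
\end{align*}
By (\ref{schur}) and (\ref{row}), $G_i$ is the contribution to $F_i$ of the one-row component of $W$.

For $\rk\ge2$, the function $F_0$ is $\h(\rk\,\omega_1;qt,t,0)$ up to a monomial. For $\rk=1$, let $C_i$ be the coefficient of $a^i$ in $\epsilon_a(V)$, which is $H^i$ up to a monomial. Then
\begin{equation}\label{split}
(x-y)\,C_i=x^{\delta_i+1}F_i-y^{\delta_i+1}\overline{F_i}.
\end{equation}
By Theorem \ref{KNOWN}, $(ii)$, $C_i\in\Z[x,y]$. Its total degree is at most $\delta_i$, because $x^{-\delta}V\in\LL_m$.

\subsubsection{\sf Approximate functional equation}
Parts $(ii,iii)$ of the next theorem are proved in Section \ref{SEC:EST}.

\begin{theorem}\label{AFE}
(i) One has $F_i=1$ at $\rho=0$.

(ii) For $\theta=1/2$, one has $|F_i|\le e^{Cm^2}$ on $\Omega$, with an absolute constant $C$.

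(iii) Let $0<\ep\le1$ and $i\le(1-\ep)(m-1)$. If $m$ exceeds a number depending only on $\theta$ and $\ep$, then $|F_i-G_i|\le\theta^{\ep m/5}$ on $\Omega$.
\end{theorem}
{\it Proof of $(i)$.} Write $W'=f_0e_m+\rho f_1e_1e_{m-1}+\cdots$ in the basis $\rho^{n(\nu)}e_\nu$. All the other $\nu$ have $n(\nu)>p-1$, where $p$ is the number of parts. At $\rho=0$, they contribute neither to $\vp(W')$ and $\bar\vp(W')$, nor, by (\ref{coef}), to $F_i$. So $f_0-uf_1=1-u^2$ and $f_0-f_1/u=0$ at $\rho=0$, which gives $f_0=1$ and $f_1=u$.

Apply (\ref{coef}) with $r=s=1$. At $\rho=0$, only $\beta=(m-i,1^i,0,\dots,0)$ contributes to $F_i$. For it, $\nn_j=\min\{m-1-i,\,m-j\}$. By (\ref{pair}),
\[
F_i|_{\rho=0}=u^{\sum\nn_j}\,[z^{\nn}]\,
\frac{(1-uz_1)\prod_{j=1}^{m-2}(1-z_jz_{j+1})}{\prod_{j=1}^{m-1}(1-z_j/u)(1-uz_j)} .
\]
If $i=m-1$, then all $\nn_j$ vanish and we obtain $1$. Otherwise all $\nn_j\ge1$. The coefficient of $z_1^{\nn_1}$ in $(1-z_1z_2)/(1-z_1/u)$ is $u^{-\nn_1}(1-uz_2)$. This leaves an expression of the same form in $z_2,z_3,\dots$, and induction gives $1$. \sq

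\subsection{\bf Proof of Main Theorem \ref{MAIN}}
\begin{lemma}\label{WIND}
Let $E\in\mathbb R[x,y]$ have total degree at most $D$, and let $(x-y)E=x^{D+1}F-y^{D+1}\overline F$ for some $F\in\mathbb R(x,y)$. Fix $\rho>0$. Assume that $F$ has neither zeros nor poles on $|u|=1$, and has winding number $0$ there. Then $E$ has exactly $2D$ zeros $u\in\C^*$. They are simple and lie on $|u|=1$.
\end{lemma}
{\it Proof.} On the circle, $x$ and $y$ are complex conjugate. So $(x-y)E$ is $2\sqrt{-1}$ times the imaginary part of $x^{D+1}F$. The latter function has winding number $-(D+1)$. Hence its imaginary part is not identically zero, and vanishes at $2D+2$ or more distinct points. Removing $u=\pm1$ leaves at least $2D$ zeros of $E$. On the other hand, $u^DE$ is a polynomial in $u$ of degree at most $2D$. \sq

We claim that under (A) or (B), $F_i$ has no zeros on $|u|=1$ and has winding number $0$.

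For (A), take $\theta=(1-\ep)^{1/2}$. The function $G_i$ is holomorphic for $|\rho|\le\theta$, $|u|\le1$. There $|G_i|$ is bounded below by a positive constant depending only on $\theta$. By Theorem \ref{AFE}, $(iii)$, we have $|F_i-G_i|<|G_i|$ on the circle for large $m$.

For (B), Theorem \ref{AFE}, $(i,ii)$ and the Schwarz lemma in $\rho$ give
\[
|F_i-1|\le2|\rho|\,(e^{Cm^2}+1)
\]
on the circle. This is smaller than $1$ if $C_0$ is large enough. The claim follows.

Part $(i)$ now results from (\ref{split}) and Lemma \ref{WIND}. For $\rk\ge2$, Lemma \ref{LAT} shows that $F_0\in\Z[x^{-1},y]$, so $F_0$ is a polynomial in $u$. By the argument principle, it has no zeros in $|u|\le1$. The bar turns the row into the column and $u$ into $1/u$. This proves $(ii)$. \sq

{\bf Comment.} For $\rk\ge2$ and $D=\deg_uF_0$, the same winding argument gives RH for the symmetrization $F_0(u)+u^DF_0(1/u)$. For $\rk=1$ and large $m$, Theorem \ref{AFE} also positions the zeros of $H^0$. If $q\le\theta^2$, then each zero $u=e^{\sqrt{-1}\psi}$ satisfies
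\[
(\delta+1)\psi+\sum_{j=2}^{m-1}\arg\bigl(1-q^{(j-1)/2}u^{j+1}\bigr)\ \in\ \pi\Z+O(\theta^{m/5}).
\]

\section{\sc Uniform estimates}\label{SEC:EST}

The purpose of this section is to prove Theorem \ref{AFE}, $(ii,iii)$. Since $F_i,G_i\in\cO$, the maximum principle reduces both claims to the set
\[
\T=\{\,|\rho|=\theta,\ |u|=e^{\pm\eta}\,\}.
\]
All estimates below are at a point of $\T$, and all degrees are at most $m$. The constants $C$ and those in $O(\cdot)$ depend only on $\theta$, and on $\ep$ where it is involved.

\subsection{\bf Main claims}
\subsubsection{\sf Basic definitions}
Let $\zeta=x^jy^k$ with $|j|+|k|\le m^2$. By the choice of $\eta$,
\begin{equation}\label{mono}
\theta^{1/2}\le|\zeta|\,\theta^{j+k}\le\theta^{-1/2},\qquad
|1-\zeta|\ge\frac{\max\{1,|\zeta|\}}{Cm^2}\ \hbox{ if }\zeta\ne1 .
\end{equation}
The factor $m^2$ is needed only for $j+k=0$, when $|\zeta|=e^{\pm2j\eta}$. In particular, $|x^{-1}|,|y^{-1}|\le\theta^{1/2}$ and $C^{-1}\le|1-y|\le C$.

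For $\la\vdash N$, put
\[
\kappa(\la)=\min\{k(\la),k(\la')\},\qquad \df(\la)=\binom N2-n(\la)-n(\la').
\]
Thus $\kappa(\la)=0$ only for a row or a column. By (\ref{mono}),
\begin{equation}\label{damp}
|T_\la/T_{(N)}|\le\theta^{\df(\la)-1/2}.
\end{equation}

\begin{lemma}\label{DEF}
One has $\df(\la)\ge\sum_\la\arm\,\leg$ and $\df(\la)\ge N\kappa(\la)/4$.
\end{lemma}
{\it Proof.} The number $\df(\la)$ counts the pairs of boxes that share neither a row nor a column. One box from the arm and one from the leg of a given box form such a pair, and the pair determines that box. This gives the first inequality.

For the second, assume that $N\ge2$ and $\la_1\ge\la_1'$. Then $\kappa(\la)=N-\la_1\le N-2$. Each box outside the first row forms such a pair with at least $\la_1-1$ boxes of this row. This suffices if $\la_1-1\ge N/4$. Otherwise each box shares a row or a column with fewer than $N/2$ others, and $\df(\la)\ge N(N-2)/4$. \sq

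Let $\|f\|$ be the sum of the absolute values of the coefficients of $f$ in the basis $e_\nu$. For $K\ge1$, put
\[
|f|_K=\max\{\,|c_\la(f)|\ :\ \kappa(\la)\le K\,\}.
\]

\subsubsection{\sf Propositions \ref{ROUGH}, \ref{FINE}}
\begin{proposition}\label{ROUGH}
(i) For a short $\Phi:\Lambda_n\to\Lambda_N$, one has $\|\hPhi f\|\le m^{O(N)}\|f\|$.

(ii) For $\la\vdash N$, $f\in\Lambda_N$ and $\ep>0$,
\[
\|H_\la\|\le m^{O(N)},\qquad |c_\la(f)|\le m^{O(N)}\,\theta^{-\ep\df(\la)}\,\|f\| .
\]

(iii) If $f\in\Lambda_N$ is one-sided, then, uniformly in $h\ge0$,
\[
\|\hnab^hf\|\le m^{O(N)}\|f\|,\qquad |\hnab^hf|_K\le|f|_K .
\]
\end{proposition}

\begin{proposition}\label{FINE}
For a short $\Phi$, one has $|\hPhi f|_K\le m^{O(K^5)}|f|_K$.
\end{proposition}

\subsection{\bf Proof of Proposition \ref{ROUGH}}
$(i)$ We use (\ref{coef}), where now $L<N$ and $\sigma\le N^2$. Take $|z_j|=e^{-1/N}$, so that $|u^{\pm1}z_j|\le e^{-1/(2N)}$. Each factor (\ref{pair}) with $D=1$ is at most $CN^2$. For a fixed $j$, the product of the factors with $D\ge2$ is at most
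\[
\prod_{D\ge2}\frac{(1+\theta^D)(1+\theta^{D-2})}{(1-\theta^{D-1})^2}\le C .
\]
Cauchy's inequality gives $|[z^{\nn}]\cK|\le(CN^2)^Ne^{\sigma/N}$. Also, $|u^\sigma|\le C$, and there are at most $4^N$ sequences $\beta$.

$(ii)$ The transition matrices between the bases $e_\nu,s_\nu,p_\nu$ have entries bounded by $m^{O(N)}$. Since $|x^{-1}|,|y^{-1}|<1$, formula (\ref{schur}) gives $\|H_\la\|\le m^{O(N)}$. Therefore $|\langle f,H_\la\rangle_*|\le m^{O(N)}\|f\|$.

By (\ref{mono}), each of the two factors of $w_\la$ attached to a box has absolute value at least $\theta^{-\max\{\arm,\leg\}}/(Cm^2)$. Also, $|T_\la|\le C\theta^{-\sum(\arm+\leg)}$. So (\ref{star}) gives
\[
|c_\la(f)|\le m^{O(N)}\,\theta^{-2\sum\min\{\arm,\leg\}}\,\|f\| .
\]
It remains to use $2\min\{\arm,\leg\}\le\ep\,\arm\,\leg+1/\ep$ and Lemma \ref{DEF}.

$(iii)$ Let $h\ge1$. The column does not occur in $f$, and the coefficient of the row is not changed by $\hnab^h$. Any other $\la$ has $\df(\la)\ge1$. By (\ref{damp}), its coefficient is multiplied by a number of absolute value at most $\theta^{\df(\la)-1/2}<1$. This gives the second inequality. The first follows from $(ii)$ with $\ep=1$. \sq

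\subsection{\bf Proof of Proposition \ref{FINE}}
\subsubsection{\sf Tableaux near a row}
\begin{lemma}\label{TAB}
Let $\Phi$ be short or the identity. If $\alpha$ has $p$ parts and $k(\la)\le K$, then
\[
|c_\la(\hPhi e_\alpha)|\le m^{O(K^3)}\,|1-y|^p .
\]
\end{lemma}
{\it Proof.} There are at most $N^K$ standard tableaux of shape $\la$. We bound the term of each of them in Theorem \ref{KNOWN}, $(iii)$.

{\em The monomial.} The box $\chi_j$ has level at most $j-1$, and $d_j\ge0$. So $\prod\chi_j^{d_j}$ has level at most $\sigma\le m^2$, and $|x^{-\sigma}\prod\chi_j^{d_j}|\le C$.

{\em The denominators.} There are $N-p$ factors $(1-xy\chi_j/\chi_{j+1})^{-1}$. Such a factor is $(1-y)^{-1}$ if both boxes are in the first row. There are at most $2K$ others. Each of them is at most $Cm^2$ by (\ref{mono}), because $\chi_{j+1}\ne xy\chi_j$ in a standard tableau. So the product is at most $m^{O(K)}|1-y|^{p-N}$.

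{\em The Pieri coefficients.} Each intermediate diagram $\mu$ has $k(\mu)\le K$. Outside the first row, it has at most $K$ removable boxes $\xi$ and at most $K+1$ addable boxes $\chi'$. For these, $xy\xi$ and $\chi'$ have level at most $K+2$.

Call a step {\em regular\,} if it adds a box $x^j$ with $j\ge K+3$. Then $x^{j-1}$ is removable and contributes $1-y$ to (\ref{pieri}). The other factors, at most $2K+1$ in number, are $(1-\zeta)^{\pm1}$ with $|\zeta|\le\theta^{j-K-5/2}$. Different regular steps have different $j$. So the product of these other factors over all regular steps is at most $C^K$.

There are at most $2K+3$ remaining steps. In such a step, suppose first that $\mu_1\le K+2$. Then (\ref{pieri}) has $O(K)$ factors $1-\zeta$, where $\zeta$ has level $O(K)$. By (\ref{mono}), it is at most $m^{O(K^2)}$. If $\mu_1\ge K+3$, then $\chi$ is outside the first row. The two factors coming from this row combine into
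\[
\frac{1-yx^{\mu_1}/\chi}{1-x^{\mu_1}/\chi},
\]
which is at most $Cm^2$ by (\ref{mono}). The other factors are as before.

So the product of all Pieri coefficients is at most $m^{O(K^3)}|1-y|^N$. Multiplying the three bounds gives the lemma. \sq

\subsubsection{\sf Passage to Macdonald polynomials}
Let $\Phi:\Lambda_n\to\Lambda_N$ be short. Fix $\la$ with $k(\la)\le K$, and consider the functional $\psi=c_\la\circ\hPhi$. By Lemma \ref{TRI}, $\psi(H_\mu)=0$ if $k(\mu)>K$. Let us bound $\psi(H_\nu)$ for $k(\nu)\le K$.

Put $\widetilde e_j=(1-y^{-1})^j\iota(e_j)$ and $E_\nu=\prod_j\widetilde e_{\nu_j'}$. Then $\widetilde e_1=e_1$. The expansion of $e_j$ in power sums shows that $\|\widetilde e_j\|\le C^j$. The columns of $\nu$ of height at least $2$ contain at most $2K$ boxes. Hence $\|E_\nu\|\le C^K$, and each $e_\alpha$ occurring in $E_\nu$ has between $n-2K$ and $n$ parts. Lemma \ref{TAB}, applied to $\Phi$ and to the identity, gives
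\begin{equation}\label{upper}
|\psi(E_\nu)|,\ \ |c_\mu(E_\nu)|\ \le\ m^{O(K^3)}|1-y|^n\quad\hbox{for }k(\mu)\le K .
\end{equation}

The difference $e_{\nu'}-P_\nu$ is a combination of $P_\mu$ with $\mu<\nu$ in the dominance order. So $E_\nu$ involves only $H_\mu$ with $\mu\le\nu$, and (\ref{HP}) gives
\[
c_\nu(E_\nu)=(y-1)^n\Big/\prod_\nu\bigl(yx^{-\arm}-y^{-\leg}\bigr).
\]
Each factor of this product is at most $1+|yx^{-\arm}|$ in absolute value. The boxes of the first row have distinct arms, and there are at most $K$ other boxes. Therefore
\begin{equation}\label{lower}
|c_\nu(E_\nu)|\ge C^{-K}|1-y|^n .
\end{equation}
Now use the identity
\[
c_\nu(E_\nu)\,\psi(H_\nu)=\psi(E_\nu)-\sum_{\mu<\nu,\ k(\mu)\le K}c_\mu(E_\nu)\,\psi(H_\mu).
\]
The sum has at most $2^{K+1}$ terms, and $n(\nu)<n(\mu)\le K^2$ in each of them. By (\ref{upper}) and (\ref{lower}), descending induction on $n(\nu)$ loses a factor $m^{O(K^3)}$ at each of at most $K^2+1$ steps. Thus $|\psi(H_\nu)|\le m^{O(K^5)}$, and
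\[
|c_\la(\hPhi f)|\le m^{O(K^5)}|f|_K .
\]

The case $k(\la')\le K$ follows by applying the bar. It preserves $\T$, commutes with $\Phi$ and transposes the diagrams. It replaces $x^{-\sigma}$ by $y^{-\sigma}$, and the ratio of these two is bounded by (\ref{mono}). \sq

\subsection{\bf The end of the proof}
Let $N$ be the degree of $W_0$. From its definition and the two propositions, $\|W_0\|\le m^{O(N)}$ and $|W_0|_K\le m^{O(K^5)}$. Each short operator in (\ref{W}) at least doubles the degree. So there are at most $\log_2m$ of them, and the sum of the successive degrees is at most $2m$. All intermediate functions are one-sided. Hence
\begin{equation}\label{bounds}
\|W'\|,\ \|W\|\le m^{O(m)},\qquad |W'|_K\le m^{O(K^5\log m)} .
\end{equation}
These bounds do not depend on the exponents $h_j$. The first gives Theorem \ref{AFE}, $(ii)$, since $|x|^{i(i+1)/2}\le C^{m^2}$.

Let us prove $(iii)$. By (\ref{schur}),
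\begin{equation}\label{error}
F_i-G_i=\sum_{\kappa(\la)\ge1}c_\la(W')\ \frac{T_\la}{T_{(m)}}\ x^{i(i+1)/2}\,
e_i\bigl(\chi^{-1}:1\ne\chi\in\la\bigr).
\end{equation}
Let $0=\ell_0\le\ell_1\le\dots\le\ell_{m-1}$ be the levels of the boxes of $\la$. Consecutive levels differ by $0$ or $1$. So the sequence $j-\ell_j$ is nondecreasing, and its sum is $\df(\la)$. It follows that
\[
\sum_{j=1}^i(j-\ell_j)\le\frac i{m-1}\df(\la)\le(1-\ep)\df(\la).
\]
Comparing an arbitrary $i$-subset of $\{1,\dots,m-1\}$ with $\{1,\dots,i\}$ gives
\[
\frac{e_i(\theta^{\ell_1},\dots,\theta^{\ell_{m-1}})}{\theta^{\ell_1+\dots+\ell_i}}
\le\prod_{j=1}^{m-1}\bigl(1+\theta^{|\ell_j-\ell_i|}\bigr)\le C\,2^{\kappa(\la)} .
\]
The last inequality holds because the boxes of one row, or of one column, have distinct levels. By (\ref{mono}) and (\ref{damp}), the term of $\la$ in (\ref{error}) is at most
\[
C\,2^{\kappa(\la)}\,\theta^{\ep\df(\la)}\,|c_\la(W')| .
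\]

There are at most $2^{\kappa+1}$ diagrams with $\kappa(\la)=\kappa$, and $\df(\la)\ge m\kappa/4$ for them. Take $K=\lceil\log^2m\rceil$. By (\ref{bounds}), the diagrams with $1\le\kappa\le K$ contribute at most
\[
\exp\bigl(O(\log^{12}m)\bigr)\,\theta^{\ep m/4}.
\]
For $\kappa>K$, apply Proposition \ref{ROUGH}, $(ii)$ with $\ep/2$. These diagrams contribute at most
\[
m^{O(m)}\sum_{\kappa>K}4^\kappa\,\theta^{\ep m\kappa/8},
\]
which is at most $\exp(-m\log^2m/C)$ for large $m$. The sum of the two bounds is at most $\theta^{\ep m/5}$ for large $m$. This completes the proof of Theorem \ref{AFE}, and so of the Main Theorem. \sq

\section{\sc Examples and sharpness}\label{SEC:EX}

In this section $\rk=1$ and $i=0$. We show that neither of the constants $1/2$ and $1$ can be increased.

\subsection{\bf The family $\Gamma=\langle4,6,6+v\rangle$}
This family is the main example in \cite{ChP2}. It was singled out in \cite{ChRH} as the presumably extremal one.

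\begin{proposition}
(i) If $m\le3$, then $H^0$ satisfies RH for $0<q<1$.

(ii) For $\C[[z^4,z^6+z^v]]$ with odd $v\ge7$, it satisfies RH for $0<q\le1/2$. For any fixed $1/2<q<2/3$, RH fails for all sufficiently large $v$.
\end{proposition}
{\it Proof.} $(i)$ These are torus knots. In Theorem \ref{KNOWN}, $(iii)$ for $\alpha=(1)$, the tableaux with $\chi_2=x$ and those with $\chi_2=y$ are exchanged by the bar. The former contribute $x^\delta F/(1-u^2)$ to $C_0$, where $F=1$ for $m=2$ and $F=\sum_{j=0}^{d_3}(\rho u^3)^j$ for $m=3$. For $\rho<1$, this $F$ has no zeros in $|u|\le1$. Apply Lemma \ref{WIND}.

$(ii)$ The Newton pairs are $(2,3)$ and $(2,v-6)$, and $\delta=(v+9)/2$. Here $W_0=H_{(2)}$, which is fixed by $\hnab$. So $F=F_0$ does not depend on $v$. It is the superpolynomial at $a=0$ of the trefoil colored by $2\omega_1$, which is known from \cite{CJ}:
\[
F=1+\frac y{x^2}+\frac y{x^3}+\frac{y^2}{x^4}=1+\rho u^3+qu^4+qu^6 .
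\]
By (\ref{split}), $(1-u^2)H^0=F(u)-u^{2\delta+2}F(1/u)$.

For $u=e^{\sqrt{-1}\psi}$, the imaginary part of $u^{-3}F$ is $\sin\psi\,\bigl(1-4(1-q)\cos^2\psi\bigr)$. For $q<2/3$, it vanishes at four points of $[0,\pi]$. The successive values of $u^{-3}F$ at these points are
\[
\rho+1+2q,\quad\rho-B,\quad\rho+B,\quad\rho-1-2q,\quad\hbox{where }\ B=\frac{1-q-q^2}{(1-q)^{3/2}} .
\]
One has $(1-q)^3(B^2-q)=(1-2q)(1-q-q^3)$.

If $0\le q<1/2$, then $B>\rho$ and none of the four values is zero. So $F$ has no zeros on the circle, and its winding number is that for $q=0$, which is $0$. Lemma \ref{WIND} gives RH. The case $q=1/2$ follows by continuity, since $H^0$ is monic in $u$.

If $1/2<q<2/3$, then $|B|<\rho$ and the signs are $+,+,+,-$. So $u^{-3}F$ has winding number $\pm1$, and $F$ has a zero in $0<|u|<1$. As $v\to\infty$, the polynomials $(1-u^2)H^0$ converge to $F$ on compact subsets of the open disc. By Hurwitz's theorem, $H^0$ has a zero there for large $v$. \sq

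\subsection{\bf The range $q>1$}
\begin{proposition}
For the torus knot $T(m,m+1)$ with $m\ge3$, RH fails for $H^0$ if $q^{m-3}>m^2$. In particular, it fails for any fixed $q>1$ and large $m$.
\end{proposition}
{\it Proof.} Here $V=\nabla e_m$ and $H^0=\sum_\la c_\la(e_m)\,T_\la/T_{(m)}$. By \cite{GH},
\[
c_\la(e_m)=(1-x)(1-y)\,\frac{T_\la}{w_\la}\ \sum_{\chi\in\la}\chi\ \prod_{1\ne\chi\in\la}(1-\chi).
\]
For a fixed $\rho$, this has order at least $n(\la)+m-\la_1\ge0$ at $u=0$. The ratio $T_\la/T_{(m)}$ has order at least $m$ unless $\la$ is the row. So $H^0\equiv1/\Pi_m\pmod{u^m}$, and the coefficient of $u^{m-1}$ in $\log H^0$ is at least $\rho^{m-3}$. If all $2\delta=m(m-1)$ zeros were on the circle, it would be at most $2\delta/(m-1)=m$. \sq

{\sf Some remaining questions.} For the conjecture with the constant $1/2$, what is left is the range $4\le m<M(1/2)$. A computer verification there would require much better constants in Section \ref{SEC:EST}. For $i$ close to $m-1$, the last $\nabla$ gives too little damping, and we have only the bound (B). Algebraic links, and the rectangles other than rows and columns, are also considered in \cite{ChRH}; they are not treated here.

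\end{document}
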